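\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Quasi-periodic standing gravity waves]{On the analyticity of\\ quasi-periodic standing gravity water waves}
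\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study standing solutions, quasi-periodic in time, of the two-dimensional water wave equations with gravity, finite depth and no surface tension. Such solutions have so far been obtained only in Sobolev spaces. We show that every sufficiently smooth one whose linearization is reducible, with Floquet exponents satisfying the usual Melnikov conditions, is real-analytic in space and in all angle variables. The amplitude need not be small.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the \emph{gravity water wave equations} in Lagrangian form,
\begin{equation}\label{eq:ww}
\partial_t z=W,\qquad \partial_t\psi=\tfrac12|W|^2-Y+b,\qquad
W=\frac{\psi_\alpha z_\alpha+(\Lambda\psi)\,z_\alpha^\perp}{|z_\alpha|^2}.
\end{equation}
Here $z=(X,Y)$ is the position of the surface particle with label $\alpha\in\T=\R/2\pi\Z$, and $z_\alpha^\perp=(-Y_\alpha,X_\alpha)$. The fluid fills the part of $\T\times\R$ between this curve and the bottom $y=-h$. The function $\psi$ is the trace of the velocity potential $\phi$, which is harmonic with $\phi_y=0$ on the bottom, and $\Lambda\psi=\nabla\phi\cdot z_\alpha^\perp$ is the Dirichlet--Neumann operator. Gravity is normalized to one and $b$ is a constant.

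By a \emph{standing wave} with frequency $\omega\in\R^\nu$ we mean a real function $u=(X-\alpha,Y,\psi)$ of $(\varphi,\alpha)\in\T^\nu\times\T$ that solves \eqref{eq:ww} with $\partial_t=\omega\cdot\partial_\varphi$ and satisfies
$$
X_\alpha>0,\qquad Y>-h,\qquad X-\alpha\ \text{odd in }\alpha,\qquad Y,\psi\ \text{even in }\alpha .
$$
The Eulerian elevation $\eta$ and potential $\Psi$ are given by $\eta(\varphi,X)=Y$ and $\Psi(\varphi,X)=\psi$.

The existence of standing waves is a small divisor problem for a quasi-linear equation. Time-periodic ones were constructed by Plotnikov and Toland \cite{PlTo}, and quasi-periodic ones by Baldi, Berti, Haus and Montalto \cite{BaBeHaMo}. For infinite depth, surface tension and traveling waves, see \cite{IoPlTo,AlBa,BeMo,FeGi,BeFrMa} and the survey \cite{Be}. All these works produce solutions of Sobolev regularity.

It is natural to expect more. Steady gravity waves without stagnation are analytic by a theorem of Lewy \cite{Le}. In finite dimensions, sufficiently smooth, nondegenerate, Diophantine Lagrangian tori of analytic systems are analytic \cite{SaZe,GoLl}. For water waves with small divisors, the closest result we know is due to Alazard and M\'etivier \cite{AlMe}: sufficiently regular three-dimensional steady waves are $C^\infty$ under a Diophantine condition. Analytic solutions have been constructed for some quasi-linear equations with strong dispersion, such as the forced Airy equation \cite{CoMoPr}. To our knowledge, it has remained open whether quasi-periodic gravity waves are analytic.

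We answer this question under the non-resonance conditions of KAM theory. In terms of the good unknown $w=(n,f)$, recalled in Section \ref{sec:prelim}, the linearization of \eqref{eq:ww} at $u$ is
\begin{equation}\label{eq:H}
\cH w=-i\big(\partial_tn-\Lambda f,\ \partial_tf+an\big),\qquad
a=\frac{(\partial_t^2z+e_2)\cdot z_\alpha^\perp}{|z_\alpha|^2}.
\end{equation}
We let it act on $\C^2$-valued functions on $\T^{\nu+1}$ that are even in $\alpha$. For a set $J\subset\Z$ containing $0$ and an integer $d$, let $\mathfrak h^m$ be the space of sequences $(c_{\ell,j})_{\ell\in\Z^\nu,\,j\in J}$, with $c_{\ell,0}\in\C^d$ and $c_{\ell,j}\in\C$ for $j\ne0$, such that $\sum(1+|\ell|+|j|)^{2m}|c_{\ell,j}|^2<\infty$.

\begin{definition}\label{def:nr}
Let $s,\tau$ be positive integers. A standing wave $u\in H^s(\T^{\nu+1})$ is \emph{$(s,\tau)$-nonresonant} if $\cH=\Phi\cD\Phi^{-1}$ on sufficiently smooth even functions, where:
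\begin{enumerate}
\item[(a)] $\Phi:\mathfrak h^{m+\tau}\to H^m$ and $\Phi^{-1}:H^{m+\tau}\to\mathfrak h^m$ are bounded for $0\le m\le s$;
\item[(b)] $\cD$ acts on $c_{\ell,j}$ by $\omega\cdot\ell+\mu_j$ if $j\neq0$ and by $\omega\cdot\ell+B$ if $j=0$, with real numbers $\mu_j=O(|j|)$ and a matrix $B$ such that $B^\tau=0$;
\item[(c)] with $\mu_0=0$ and some $\gamma>0$,
\begin{equation}\label{eq:mel}
|\omega\cdot\ell+\mu_j-\mu_{j'}|\ge\gamma(1+|\ell|+|j|+|j'|)^{-\tau}
\quad\text{unless }\ell=0\text{ and }j=j'.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}{\bf (Analyticity).}
For all $\nu$ and $\tau$ there is an integer $s$ such that every $(s,\tau)$-nonresonant standing wave has the following properties.
\begin{enumerate}
\item[(i)] The functions $\eta$ and $\Psi$ are real-analytic on $\T^{\nu+1}$. In particular, their Fourier coefficients decay exponentially in all $\nu+1$ variables.
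\item[(ii)] After a time-independent change of the particle labels, $z$ and $\psi$ are real-analytic.
\end{enumerate}
\end{theorem}

\begin{remark}
Definition \ref{def:nr} describes the structure established in \cite{BaBeHaMo} for small amplitudes and a set of depths of asymptotically full measure; see also \cite[Section 1]{Be}. There the surface particles are shown to move quasi-periodically with frequency $\omega$. The linearized system in the directions normal to the torus is reduced to diagonal form, with exponents $\pm\mu_j$ satisfying \eqref{eq:mel}. Adding the $\nu$ angles, the $\nu$ actions and the means of the two Eulerian unknowns gives a block triangular system whose new diagonal blocks vanish. Its off-diagonal blocks are removed by solving cohomological equations, using \eqref{eq:mel} with $j'=0$, except for averages which form the nilpotent matrix $B$.

One point deserves care. The theorem of \cite{BaBeHaMo} is stated for one Sobolev index, which we have not compared with our $s$. The exponent $\tau$ comes from the measure estimates and does not depend on the Sobolev index, and the iteration can be run with any larger index at the price of a smaller amplitude. It is in this form that \cite{BaBeHaMo} combines with Theorem \ref{main} to give analytic quasi-periodic waves. We do not repeat that construction, and the proof of Theorem \ref{main} does not use it.
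\end{remark}

\begin{remark}
The known reduction of $\cH$ does not carry over directly to a complex strip. It uses a conjugation of the form $\exp(\pm i\beta(\varphi,\alpha)|D_\alpha|^{1/2})$, with opposite signs on the two branches of the dispersion relation. For complex arguments this multiplies the coupling between the branches by $e^{c|j|^{1/2}}$, which no remainder of finite negative order absorbs. We use instead a change of the time variable and an expansion in inverse powers of $\partial_t$, both taken from \cite{PlTo,IoPlTo}. The change of variable loses a fixed part of the strip in the direction $\omega$. We recover this part because the equation is elliptic at large time frequencies.
\end{remark}

\begin{remark}
Analyticity by inductive convolution bounds on the Fourier side is the method of \cite{LiBo}, and in \cite{FrLe} such an induction is run on a coupled system in order to treat a nonlocal nonlinearity. Those arguments rely on ellipticity. Here the two coupled objects are the solution and the resolvent of $\cH$. We also use approximation by analytic functions as in \cite{SaZe}, an induction on scales for the resolvent in the spirit of \cite{CrWa}, and Gaussian spectral filters as in \cite{HaKo}. We do not treat infinite depth, vorticity or surface tension.
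\end{remark}

\subsection*{Organization of the Paper}
Section \ref{sec:prelim} deals with the linearization, the analytic norms and the Dirichlet--Neumann operator. In Section \ref{sec:anal} we derive Theorem \ref{main} from two linear propositions. The first, on high spatial frequencies, is proved in Section \ref{sec:high}. The second, on small divisors, is proved in Section \ref{sec:small}.

\subsection*{Notation and Conventions}
Fourier modes are indexed by $k=(\ell,j)\in\Z^\nu\times\Z$, and $|k|=|\ell|+|j|$ with $|\ell|$ the Euclidean length. We write $D=-i\partial_t$, $D_\alpha=-i\partial_\alpha$, and $\langle f\rangle$ for the mean in $\varphi$. The operator $\partial_t^{-1}$ inverts $\partial_t$ on functions with $\langle f\rangle=0$ and annihilates functions of $\alpha$. By \eqref{eq:mel} it loses $\tau$ derivatives. The unit vectors of $\C^2$ are $e_1,e_2$.

We fix even integers $m_0\ll S\ll s$ in this order, depending only on $\nu$ and $\tau$. The letter $C$ denotes constants that depend only on $\nu,\tau,m_0,S$. In particular they do not depend on $s$. The constants implicit in $\lesssim$ and $O(\cdot)$ may depend also on $s$ and on the wave, including the data of Definition \ref{def:nr}. A small number $\rho_0>0$ is chosen last, and no constant depends on it.

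\section{Preliminary results}\label{sec:prelim}

From now on $u$ is a fixed $(s,\tau)$-nonresonant standing wave. For $0<|\im\theta|\le1$, the resolvent $\cR(\theta)=\Phi(\cD-\theta)^{-1}\Phi^{-1}$ satisfies
\begin{equation}\label{eq:res}
\|\cR(\theta)g\|_{H^m}\lesssim|\im\theta|^{-\tau}\|g\|_{H^{m+2\tau}},\qquad 0\le m\le s-\tau .
\end{equation}

\subsection{Labels and linearization}
Differentiating the second equation of \eqref{eq:ww} in $\alpha$ and using $\psi_\alpha=W\cdot z_\alpha$ gives $(\partial_t^2z+e_2)\cdot z_\alpha=0$. Thus $\partial_t^2z+e_2=az_\alpha^\perp$, and this vector is minus the pressure gradient. The pressure is superharmonic, vanishes on the surface and has vertical derivative $-1$ on the bottom. Hopf's lemma therefore gives the well-known inequality $a>0$.

Composing $(z,\psi)$ with an odd increasing diffeomorphism $\chi(\alpha)$ of $\T$ preserves \eqref{eq:ww}. It replaces $a$ by $(a\circ\chi)/\chi'$ and conjugates $\cH$ by $(n,f)\mapsto(\chi'\,n\circ\chi,f\circ\chi)$. We take $(\chi^{-1})'$ proportional to $\langle\sqrt a\rangle^{-2}$. This costs at most $C$ derivatives, so after renaming $s$ we may assume that
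\begin{equation}\label{eq:gauge}
\langle\sqrt a\rangle=a_0\quad\text{is constant}.
\end{equation}
These are the labels in Theorem \ref{main}(ii).

For any $v$ near $u$, let $\cF(v)=(\cF_1,\cF_2)$ be the differences of the two sides in the first two equations of \eqref{eq:ww}. Define $a(v)$ by the formula in \eqref{eq:H}, and put $\Gamma(v)=\partial_\alpha\log\langle\sqrt{a(v)}\rangle$. Then $\cF(u)=0$ and $\Gamma(u)=0$. The good unknown of a variation $r=(\dot z,\dot\psi)$ is
$$
w=(n,f)=(\dot z\cdot z_\alpha^\perp,\ \dot\psi-\partial_tz\cdot\dot z).
$$

\begin{lemma}[Linearization]\label{lin}
There are linear operators $\cB(v)$ and $\cS(v)$, respecting parity, such that every variation $r$ with the parities of $u$ satisfies
\begin{equation}\label{eq:lin}
\cH w=\cB(u)\,d\cF(u)r,\qquad r=\cS(u)\big(w,\ d\cF(u)r,\ d\Gamma(u)r\big).
\end{equation}
The operator $\cB(v)$ is a multiplication. The operator $\cS(v)$ is a fixed finite combination of multiplications, derivatives, $\partial_t^{-1}$, $\partial_\alpha^{-1}$ and $\langle\cdot\rangle$. The multipliers are fixed analytic expressions in finitely many derivatives of $v$ and in means of such expressions.
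\end{lemma}

\begin{proof}
The first identity is classical \cite{BeHoLo,La}. The variation $\dot\phi$ of the potential has trace $f$, and $\dot W=\nabla\dot\phi+(\nabla^2\phi)\dot z$. Since $\nabla^2\phi$ is symmetric and traceless and maps $z_\alpha$ to $W_\alpha$, it maps $z_\alpha^\perp$ to $-W_\alpha^\perp$. Write $\dot\cF=d\cF(u)r$ and $\dot z=pz_\alpha+nz_\alpha^\perp/|z_\alpha|^2$. Using $W=\partial_tz$, we obtain
\begin{align*}
\partial_tn-\Lambda f&=\dot\cF_1\cdot z_\alpha^\perp,\qquad
\partial_tf+an=\dot\cF_2-\partial_tz\cdot\dot\cF_1,\\
|z_\alpha|^2\partial_tp&=\dot\cF_1\cdot z_\alpha+f_\alpha+2n\,z_\alpha^\perp\cdot\partial_tz_\alpha/|z_\alpha|^2 .
\end{align*}
The first line defines $\cB$. The second determines $p-p_0$, where $p_0=\langle p\rangle$, and hence it determines $r_1=r-p_0(z_\alpha,\psi_\alpha)$. The remaining variation is an infinitesimal change of labels. By \eqref{eq:gauge} and the transformation law of $a$, the map $d\Gamma(u)$ sends it to $-p_0''/2$. Thus the odd function $p_0$ is determined by $p_0''=2(d\Gamma(u)r_1-d\Gamma(u)r)$.
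\end{proof}

\subsection{Analytic norms}
For $\rho,\kappa,m\ge0$ we set
$$
\|f\|^\kappa_{\rho,m}=\sum_k|\hat f(k)|\,(1+|k|)^m\,e^{\rho(|k|+\kappa|\omega\cdot\ell|)} ,
$$
and for vector-valued functions we add the norms of the components. These are algebra norms. They correspond to the tubes
$$
\cT_\rho^\kappa=\big\{(\varphi,\alpha):\ \im\varphi=\rho(y+t\omega)\text{ with }|y|<1,\ |t|\le\kappa,\ \ |\im\alpha|<\rho\big\}.
$$
Indeed, $\|f\|_{\rho,m}^\kappa$ bounds the derivatives up to order $m$ of the holomorphic extension of $f$ to $\cT_\rho^\kappa$. Conversely, by shifting contours, bounds on the derivatives up to order $m+\nu+2$ in $\cT_\rho^\kappa$ control $\|f\|_{\rho,m}^\kappa$, uniformly in $\rho$. We pass freely between the two descriptions.

A constant $\kappa$ depending only on $u$ is fixed in Subsection \ref{sec:time}. We omit the superscript when it has this value, and the index $m$ when it is zero. For $0<\delta\le1/2$ and $0<\rho\le1$ we have
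\begin{equation}\label{eq:cauchy}
\|f\|_{(1-\delta)\rho,m}\lesssim(\delta\rho)^{-m}\|f\|_\rho .
\end{equation}
Moreover, interpolating between the two bounds for each Fourier coefficient gives
\begin{equation}\label{eq:interp}
\|f\|_\rho\le P,\quad \|f\|_{L^2}\le P\eps
\quad\Longrightarrow\quad
\|f\|_{(1-\delta)^2\rho,m}\lesssim(\delta\rho)^{-m-\nu-1}P\eps^\delta .
\end{equation}

\begin{definition}
Let $0<\eps\le\rho_0^{s/2}$ and $\rho_0/2\le\rho\le2\rho_0$. An \emph{$(\eps,\rho)$-approximation} is a real function $v$ with the parities of $u$ such that
$$
\|u-v\|_{H^S}\le\eps,\qquad \|v\|_{\rho,S}\le K_0:=1+e^{2+2\kappa|\omega|}\|u\|_{0,S}.
$$
With $\eps$ we always associate the numbers
$$
N=12|\log\eps|/\rho_0,\qquad \lambda=N^{-\tau'},\qquad \tau'=2\tau^2+2\tau+1 .
$$
\end{definition}

For small $\rho_0$ we have $1/\rho_0\le N\le\eps^{-3/s}$. Hence implicit constants can be absorbed into a power of $N$, and any $N^C$ is at most a small power of $1/\eps$ once $s$ is large. Since $e^{-\rho N/2}\le\eps^3$, splitting the Fourier series at $|k|=N$ gives
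\begin{equation}\label{eq:bern}
\|f\|_{H^m}\lesssim N^m\big(\|f\|_{L^2}+\eps^3\|f\|_\rho\big).
\end{equation}
The first term on the right can be dropped if $f$ has only modes with $|k|>N$.

\subsection{The Dirichlet--Neumann operator}
Write $\Lambda(v)=|D_\alpha|+R(v)$, and put
$$
a_v=\frac{a_0^2\,a(v)}{\langle\sqrt{a(v)}\rangle^2},\qquad
\cH_vw=-i\big(\partial_tn-\Lambda(v)f,\ \partial_tf+a_vn\big).
$$
Then $\cH_u=\cH$, and $\langle\sqrt{a_v}\rangle=a_0$ holds exactly for every $v$.

\begin{lemma}\label{dn}
Given $m$, the following holds if $S$ is large and $\rho_0$ is small.
\begin{enumerate}
\item[(i)] Near $u$, the maps $\cF$ and $\Gamma$ are smooth from $H^S$ to $H^m$, and
$$\|(\cH_v-\cH)w\|_{H^m}\lesssim\|v-u\|_{H^S}\|w\|_{H^m}.$$
\item[(ii)] If $v$ is an $(\eps,\rho)$-approximation, then
\begin{equation}\label{eq:R}
\|R(v)f\|_\rho\lesssim\sum_{\ell,j}|\hat f(\ell,j)|\,(1+|j|)^{-m}e^{\rho(|\ell|+\kappa|\omega\cdot\ell|)} .
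\end{equation}
Moreover $\|\cF(v)\|_\rho+\|\Gamma(v)\|_\rho\lesssim1$, and $a_v^{\pm1/2}$ and the multipliers in $\cB(v)$ and $\cS(v)$ are bounded in $\|\cdot\|_{\rho,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Dirichlet Green function of $\T\times(-h,\infty)$ is
$$
G=-\frac1{4\pi}\log\frac{\cosh(y-y')-\cos(x-x')}{\cosh(y+y'+2h)-\cos(x-x')}.
$$
Let $\mathsf S$ and $\mathsf K$ be the operators on $\T$ with kernels $G(z(\alpha),z(\alpha'))$ and $\nabla'G(z(\alpha),z(\alpha'))\cdot z_\alpha^\perp(\alpha')$. Let $\chi$ be the surface trace of the stream function that vanishes on the bottom. The Cauchy--Riemann equations and Green's formula give $\Lambda\psi=-\chi_\alpha$ and $(\frac12+\mathsf K)\chi=\mathsf S\psi_\alpha$.

The Fredholm operator $\frac12+\mathsf K$ is injective. Indeed, the double layer potential of an element of its kernel is bounded and has zero trace from above, so it vanishes above the surface. In the fluid it then has zero Neumann data on the surface and zero Dirichlet data on the bottom. So it vanishes there too, and its jump is zero. Therefore
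$$
\Lambda=-\partial_\alpha(\tfrac12+\mathsf K)^{-1}\mathsf S\,\partial_\alpha,\qquad
(\tfrac12+\mathsf K)^{-1}=2-4\mathsf K+4\mathsf K(\tfrac12+\mathsf K)^{-1}\mathsf K .
$$

By Taylor's formula, the quotient
$$
\frac{\cosh(Y(\alpha)-Y(\alpha'))-\cos(X(\alpha)-X(\alpha'))}{1-\cos(\alpha-\alpha')}
$$
is regular and positive, also on the diagonal. It follows that $\mathsf K$ and $\mathsf S-\frac12|D_\alpha|^{-1}$ have regular kernels, where $|D_\alpha|^{-1}$ annihilates constants. These kernels depend smoothly on $v$ with a fixed loss of derivatives. The same is then true of the kernel of $R(v)$, which gives (i).

If $v$ is an approximation, its derivatives of order less than $S$ at a point of $\cT_\rho^\kappa$ differ by $O(\rho_0)$ from their values at the real part of that point. So the above quotient, the image term, $z_\alpha\cdot z_\alpha$ and $a(v)$ extend holomorphically and stay close to positive numbers. The two kernels extend holomorphically in $(\varphi,\alpha,\alpha')$ with bounded derivatives. For complex $\varphi$, the operator $\frac12+\mathsf K$ on $C(\T)$ remains invertible by a Neumann series. The displayed formulas now show that the kernel of $R(v)$ is holomorphic in $(\varphi,\alpha)\in\cT_\rho^\kappa$ for real $\alpha'$, with any prescribed number of bounded derivatives in all variables. This gives \eqref{eq:R}, and the other bounds follow.
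\end{proof}

We take $S$ so large that the lemma applies for the finitely many $m$ used below. Note that it implies $\|\cH_vw\|_\rho\lesssim\|w\|_{\rho,1}$.

\section{Real analyticity}\label{sec:anal}

We shall construct better and better approximations on tubes whose widths stay bounded below. Along with them we propagate the following property.

\begin{definition}\label{def:solv}
An $(\eps,\rho)$-approximation $v$ is \emph{solvable with bound $P\ge1$} if, for every $\theta$ with $\lambda\le|\im\theta|\le1$ and every $e=\cos(j\alpha)e_i$ with $0\le j\le N$ and $i=1,2$, there is an even function $w$ such that
\begin{equation}\label{eq:solv}
\|w\|_\rho\le P\|e\|_\rho,\qquad \|(\cH_v-\theta)w-e\|_\rho\le\tfrac12\|e\|_\rho .
\end{equation}
\end{definition}

For $|\theta|\ge N^2$ one can take $w=-e/\theta$, so only $|\theta|\le N^2$ needs to be checked. For large $j$, property \eqref{eq:solv} is automatic.

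\begin{proposition}[High frequencies]\label{high}
Let $v$ be an $(\eps,\rho)$-approximation and $N^{-1/8}\le\delta\le1/2$. If $N^{1/2}\le j\le N$, $\lambda\le|\im\theta|\le1$ and $|\theta|\le N^2$, then \eqref{eq:solv} can be achieved with $(1-\delta)\rho$ in place of $\rho$ and $P=N^C\exp(|\log\eps|^{2/3})$.
\end{proposition}

The second proposition turns solvability at distance $\lambda$ from the real axis into information closer to it, and at $\theta=0$. All functions in it are even in $\alpha$.

\begin{proposition}[Small divisors]\label{small}
Suppose that some $(\eps,\rho)$-approximation is solvable with bound $P\le1/\eps$.
\begin{enumerate}
\item[(i)] If $\lambda^2\le|\im\theta|\le1$, $|\theta|\le N^3$ and $\|g\|_\rho<\infty$, then there is $w^\sharp$ with
$$
\|w^\sharp\|_\rho\le N^CP\|g\|_\rho,\qquad \|w^\sharp-\cR(\theta)g\|_{H^1}\le N^C\eps\|g\|_\rho .
$$
\item[(ii)] If $\cH w=g+g'$, where
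$$
\|w\|_{H^{m_0}}+\|g\|_{L^2}\lesssim\eps,\qquad\|g\|_\rho\lesssim1,\qquad\|g'\|_{H^{m_0}}\lesssim\eps^2,
$$
then there is $w^\sharp$ with $\|w^\sharp\|_\rho\le N^CP$ and $\|w-w^\sharp\|_{H^{m_0/2}}\le N^C\eps^2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{high} and \ref{small}]
Put
$$
\eps_0=\rho_0^{s/2},\quad\eps_{n+1}=\eps_n^{3/2},\quad
\delta_n=\frac1{100(n+1)^2},\quad\rho_{n+1}=(1-\delta_n)^5\rho_n ,
$$
so that $\rho_n\ge\rho_0/2$. Let $N_n,\lambda_n$ belong to $\eps_n$, and let $\Theta_n=N_n\exp(|\log\eps_n|^{2/3})$. For small $\rho_0$ we have $\delta_n\ge N_n^{-1/8}$ and
$$
\log\Theta_n\le\tfrac2s|\log\eps_0|+2|\log\eps_n|^{2/3}.
$$
Since $|\log\eps_n|=(3/2)^n|\log\eps_0|$, it follows that for any given $C$
\begin{equation}\label{eq:budget}
\Theta_n^{C(n+1)}\eps_n^{\delta_n}\le2^{-n-1}\qquad\text{for all }n\ge0,
\end{equation}
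provided $s$ is large in terms of $C$ and $\rho_0$ is small. We prove the following by induction, with a suitable constant $C_*$ of the same kind as $C$:
\begin{quote}
There is an $(\eps_n,\rho_n)$-approximation $v_n$ with $\|v_n\|_{\rho_n,S}\le K_0-2^{-n}$ that is solvable with bound $P_n=\Theta_n^{C_*(n+1)}$.
\end{quote}

\emph{Step 1. The case $n=0$.}

Let $v_0$ be the truncation of $u$ to the modes $|k|\le1/\rho_0$. It is an $(\eps_0,2\rho_0)$-approximation with $\|v_0\|_{2\rho_0,S}\le K_0-1$. Proposition \ref{high} with $\delta=1/2$ covers $j\ge N_0^{1/2}$.

For $j<N_0^{1/2}\le\rho_0^{-2/3}$, let $w$ be the truncation of $\cR(\theta)e$ to $|k|\le1/\rho_0$. We apply \eqref{eq:res} with $m=\nu+2$ and with $m=s/2$, and find
$$
\|w\|_{2\rho_0,1}\le N_0^C,\qquad\|w-\cR(\theta)e\|_{H^1}\le N_0^C\rho_0^{s/6}=N_0^C\eps_0^{1/3}.
$$
By Lemma \ref{dn}, the residual $(\cH_{v_0}-\theta)w-e$ is at most $N_0^C$ in $\|\cdot\|_{2\rho_0}$ and at most $N_0^C\eps_0^{1/3}$ in $L^2$. By \eqref{eq:interp} with $\delta=1/4$, it is at most $N_0^C\eps_0^{1/12}\le1/2$ in $\|\cdot\|_{\rho_0}$.

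\emph{Step 2. A better approximation.}

Assume the claim for $n$ and drop this index. By \eqref{eq:budget} we have $P\le1/\eps$. Let $r=u-v$, with good unknown $w$. Taylor's formula gives, in $H^{m_0}$,
$$
d\cF(u)r=-\cF(v)+O(\eps^2),\qquad d\Gamma(u)r=-\Gamma(v)+O(\eps^2),
$$
and $\cF(v)$ and $\Gamma(v)$ are $O(\eps)$. By \eqref{eq:lin}, $\cH w=g+O(\eps^2)$ with $g=-\cB(v)\cF(v)$. Lemma \ref{dn} shows that Proposition \ref{small}(ii) applies. With the resulting $w^\sharp$, define
$$
r^\sharp=\re\,\cS(v)\big(w^\sharp,-\cF(v),-\Gamma(v)\big),\qquad v_{n+1}=v+r^\sharp ,
$$
where the real part is taken on $\T^{\nu+1}$. This does not increase any of our norms. For large $m_0$, the operator $\cS$ loses fewer than $m_0/2$ derivatives. Hence \eqref{eq:lin}, Lemma \ref{dn} and \eqref{eq:cauchy} give
$$
\|r-r^\sharp\|_{L^2}\le N^C\eps^2,\qquad\|r^\sharp\|_{(1-\delta)\rho}\le N^CP .
$$
In particular $\|r^\sharp\|_{L^2}\lesssim\eps$. By \eqref{eq:interp} and \eqref{eq:budget},
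$$
\|r^\sharp\|_{(1-\delta)^3\rho,S}\le N^CP\eps^\delta\le2^{-n-1}.
$$
Thus $\|v_{n+1}\|_{(1-\delta)^3\rho,S}\le K_0-2^{-n-1}$. This implies $\|u-v_{n+1}\|_{H^s}\lesssim\rho_0^{-s}\le\eps^{-2}$, and interpolation between $L^2$ and $H^s$ yields
$$
\|u-v_{n+1}\|_{H^S}\le N^C\eps^{2-4S/s}\le\eps^{3/2}.
$$
So $v_{n+1}$ is an $(\eps_{n+1},(1-\delta)^3\rho)$-approximation.

\emph{Step 3. The new approximation is solvable.}

For $j\ge N_{n+1}^{1/2}$ we apply Proposition \ref{high} with the radius $(1-\delta)^4\rho$. Let $j<N_{n+1}^{1/2}$, so that $\|e\|_\rho\le\Theta$. Since $N_{n+1}=3N/2$, every $\theta$ that has to be checked is covered by Proposition \ref{small}(i), applied to $v$ and $g=e$. We obtain $w^\sharp$ with $\|w^\sharp\|_\rho\le\Theta^CP$. The residual
$$
(\cH_{v_{n+1}}-\theta)w^\sharp-e=(\cH-\theta)\big(w^\sharp-\cR(\theta)e\big)+(\cH_{v_{n+1}}-\cH)w^\sharp
$$
is at most $\Theta^CP$ in $\|\cdot\|_{(1-\delta)^3\rho}$, by the left side, and at most $\Theta^CP\eps$ in $L^2$, by the right side. By \eqref{eq:interp} and \eqref{eq:budget}, it is at most $1/2$ in $\|\cdot\|_{\rho_{n+1}}$. The exponents $C$ do not depend on $C_*$, so the induction closes when $C_*$ is large.

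\emph{Step 4. End of the proof.}

The functions $v_n$ converge to $u$ and are bounded by $K_0$ in $\|\cdot\|_{\rho_0/2}$. Hence $\|u\|_{\rho_0/2}\le K_0$, which proves (ii). As $X_\alpha>0$, the map $(\varphi,\alpha)\mapsto(\varphi,X)$ is an analytic diffeomorphism, and (i) follows.
\end{proof}

\section{High frequencies}\label{sec:high}

This section contains the proof of Proposition \ref{high}. We write $a$ for $a_v$ and set
$$
\rho'=(1-\delta)\rho,\qquad T=j^{2/3},\qquad D_\theta=D-\theta .
$$
Then $\lambda\ge j^{-2\tau'}$, $|\theta|\le j^4$ and $\delta j\ge j^{3/4}$, and $j$ is large because $\rho_0$ is small. Fourier modes are now denoted by $(\ell,j')$.

Since $\cH_v$ commutes with the reflection of $\alpha$, it suffices to treat the data $g=(g_1,g_2)=e^{ij\alpha}e_1$ and $g=e^{ij\alpha}e_2$ and then take even parts. We look for $w=(n,f)$ of the form
\begin{equation}\label{eq:ansatz}
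f=e^{ij\alpha}F,\qquad n=ia^{-1}(g_2-D_\theta f),
\end{equation}
where $F$ has only modes with $|j'|\le j/2$. Then $|D_\alpha|f=D_\alpha f$, and a direct computation gives
\begin{equation}\label{eq:resid}
(\cH_v-\theta)w-g=\big(-ia^{-1}e^{ij\alpha}(MF-G)+iR(v)f,\ 0\big),
\end{equation}
where
$$
M=a\big(D_\theta a^{-1}D_\theta-D_\alpha-j\big),\qquad G=ae^{-ij\alpha}\big(ig_1+D_\theta(a^{-1}g_2)\big).
$$
Note that $\|G\|_{\rho,m}\lesssim1+|\theta|$. We first solve the differential equation $MF=G$ approximately on the smaller tube $\cT^0_\rho$.

\subsection{A change of the time variable}\label{sec:time}
Let $\sigma=\sqrt a/a_0$, so that $\langle\sigma\rangle=1$. Put $\beta=\partial_t^{-1}\sigma+\beta_0(\alpha)$, where $\beta_0$ has mean zero and is chosen to make $\langle\sigma\beta_\alpha\rangle$ constant. Then $1+\partial_t\beta=\sigma>0$. So
$$
\Xi(\varphi,\alpha)=(\varphi+\omega\beta(\varphi,\alpha),\alpha)
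$$
is a diffeomorphism of $\T^{\nu+1}$ with Jacobian $\sigma$.

At real points, the $C^1$ norm of $\beta$ and the lower bound of $\sigma$ are controlled by $u$ alone. On $\cT_\rho^\kappa$, the first derivatives of $\beta$ differ from their values at the real part by $O(\rho_0)$. Hence there are constants $c_1,c_2$, depending on $u$ but not on $\kappa$, such that with the choice $\kappa=c_1+c_2$ and for small $\rho_0$ we have holomorphic maps
\begin{equation}\label{eq:tubes}
\Xi:\cT^0_\rho\to\cT_\rho^{c_1},\qquad \Xi^{-1}:\cT_\rho^{c_1}\to\cT_\rho^\kappa .
\end{equation}
The first inclusion is the bound $|\im\beta|\le c_1\rho$. For the second, we solve $\zeta+\beta(\varphi+\omega\zeta,\alpha)=0$ by Rouch\'e's theorem in the disc of radius $c_2\rho$ about the real solution belonging to $(\re\varphi,\re\alpha)$. Both maps have as many bounded derivatives as we need if $S$ is large. The same inclusions hold with $\rho'$ in place of $\rho$.

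Let $UF=e^{-i\theta\beta}F\circ\Xi$, and let a tilde denote composition with $\Xi^{-1}$. The chain rule gives $U^{-1}D_\theta U=\tilde\sigma D_\theta$ and $U^{-1}D_\alpha U=D_\alpha+\widetilde{\beta_\alpha}D_\theta$. With $c=a_0^{-2}$, it follows that
$$
U^{-1}a^{-1}MU=cD_\theta^2+qD_\theta-D_\alpha-j,\qquad q=-cD\log\tilde\sigma-\widetilde{\beta_\alpha}.
$$
The mean $q_0=\langle q\rangle=-\langle\sigma\beta_\alpha\rangle$ is a real constant. Choose $\chi$ with $2cD\chi=q_0-q$. Then
\begin{equation}\label{eq:model}
\widetilde M:=e^{-\chi}U^{-1}a^{-1}MUe^{\chi}=cD_\theta^2+q_0D_\theta+V-D_\alpha-j,
\end{equation}
where $V=cD^2\chi+c(D\chi)^2+qD\chi-D_\alpha\chi$. By adding a function of $\alpha$ to $\chi$, we arrange that $E_0=\langle V\rangle$ is constant. The functions $\beta,\chi,V$ do not depend on $\theta$ or $j$.

\subsection{The model equation}

\begin{lemma}\label{model}
Let $|\theta|\le2T$ and $C_0=2\tau'+3\nu+7$. Given $m$, if $S$ is large there is a function $F^\flat$ such that
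$$
\|F^\flat\|^0_{\rho,m}\lesssim Z,\qquad\|MF^\flat-G\|^0_{\rho'}\lesssim j^{-m}e^{-\delta\rho j/2}Z,
\qquad Z=j^{C_0}T^me^{c_3\rho T},
$$
where $c_3$ depends only on $u$.
\end{lemma}

\begin{proof}
Let $L=8\tau'+1$. We construct
$$
A(\xi)=1+\sum_{n=1}^LA_n(\varphi,\alpha)\xi^{-n},\qquad E(\xi)=c\xi^2+q_0\xi+\sum_{n=0}^{L-1}E_n\xi^{-n},
$$
with constants $E_n$, such that for complex $|\xi|\ge1$
\begin{equation}\label{eq:wkb}
\big(c(\xi+D)^2+q_0(\xi+D)+V-D_\alpha-E(\xi)\big)A(\xi)=O(|\xi|^{-L}).
\end{equation}
With $A_0=1$, this requires, for $0\le n<L$,
$$
2cDA_{n+1}+(cD^2+q_0D+V-E_0-D_\alpha)A_n=\sum_{i=1}^nE_iA_{n-i}.
$$
This equation determines $A_{n+1}-\langle A_{n+1}\rangle$ as soon as its mean in $\varphi$ is satisfied. For $n=0$ that is the case because $\langle V\rangle=E_0$. For $n\ge1$ the mean reads
$$
D_\alpha\langle A_n\rangle+E_n=\big\langle(V-E_0)(A_n-\langle A_n\rangle)\big\rangle-\sum_{i=1}^{n-1}E_i\langle A_{n-i}\rangle .
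$$
The right side is already known, so we can solve for $E_n$ and for $\langle A_n\rangle$ with mean zero. We take $\langle A_L\rangle=0$. Only finitely many derivatives are lost. Thus the $A_n$ are bounded, and \eqref{eq:wkb} holds, in the norms $\|\cdot\|^{c_1}_{\rho,m'}$ with $m'\le m+\nu+2$. All estimates in the next two paragraphs refer to these norms.

The constants $E_n$ are real. Indeed, for real $\xi=-\theta$, formulas \eqref{eq:model} and \eqref{eq:wkb} show that $Ue^\chi A(\xi)$ is an approximate eigenfunction of the symmetric operator $(D+\xi)a^{-1}(D+\xi)-D_\alpha$, with $L^2$ norm bounded below as $\xi\to\infty$. So $\im E(\xi)=O(\xi^{-L})$, which proves the claim. For $|\xi|>j^{1/4}$ and $\lambda\le|\im\xi|\le1$, we conclude that
$$
|\im E(\xi)|=|\im\xi|\,\big|2c\re\xi+O(1)\big|\ge\lambda .
$$

Define a linear map $\cG$ on the exponentials $\mathbf e=e^{i(\ell\cdot\varphi+j'\alpha)}$, with $\xi=\omega\cdot\ell-\theta$, by
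$$
\cG\mathbf e=\begin{cases}
\mathbf e\,A(\xi)/(E(\xi)-j-j')&\text{if }j'\ge-j/2,\ |\xi|>j^{1/4},\\
-\mathbf e/(j+j')&\text{if }j'\ge-j/2,\ |\xi|\le j^{1/4},\\
0&\text{if }j'<-j/2 .
\end{cases}
$$
In the first case $\widetilde M\cG\mathbf e=\mathbf e\,(1+O(j^{-1/4}+j^{-L/4}\lambda^{-1}))$. In the second, $\widetilde M\cG\mathbf e=\mathbf e\,(1+O(j^{-1/2}))$. Our norms are weighted $\ell^1$ algebra norms, so it suffices to test operators on exponentials. Hence $\|\cG\|\lesssim\lambda^{-1}$ and
$$
\widetilde M\cG=1+\cE-Q_-,\qquad\|\cE\|\lesssim j^{-1/4},
$$
where $Q_-$ projects onto $j'<-j/2$.

Put $y=(1+\cE)^{-1}e^{-\chi}U^{-1}a^{-1}G$ and $F^\flat=Ue^\chi\cG y$. Then
$$
MF^\flat-G=-aUe^\chi Q_-y .
$$
The derivatives of order $n$ of $e^{\pm i\theta\beta}$ on $\cT^\kappa_\rho$ are $O(T^ne^{c_3\rho T/2})$ for a suitable $c_3$. By \eqref{eq:tubes}, $\|y\|^{c_1}_{\rho,m'}\lesssim T^{m'+\nu+3}e^{c_3\rho T/2}$ for each $m'\le m+\nu+2$. Moreover,
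$$
\|Q_-y\|^{c_1}_{\rho',\nu+2}\lesssim j^{-m}e^{-\delta\rho j/2}\|y\|^{c_1}_{\rho,m+\nu+2}.
$$
Both assertions now follow from \eqref{eq:tubes} and Leibniz' rule.
\end{proof}

\subsection{Proof of Proposition \ref{high}}
It remains to pass from the superscript $0$ to $\kappa$. Fix $m=3(C_0+5)$. Let $Q$ project onto $|j'|\le j/2$, and split $Q=Q_0+Q_1$ according to whether $|\omega\cdot\ell-\theta|\le T$ or $|\omega\cdot\ell-\theta|>T$. We have
$$
M=D_\theta^2-a^{-1}(Da)D_\theta-a(D_\alpha+j).
$$
For $F_1$ in the range of $Q_1$, the last two terms applied to $F_1$ have norm $O(j^{-1/3})\|D_\theta^2F_1\|$. So $Q_1MQ_1$ is inverted on that range by a Neumann series, and
\begin{equation}\label{eq:ell}
\|D_\theta^2F_1\|+\|MF_1\|\lesssim\|Q_1MF_1\| .
\end{equation}
This holds in each of our norms with superscript $0$ or $\kappa$, radius $\rho$ or $\rho'$, and index at most $m$. Set $F_0=Q_0F^\flat$ if $|\theta|\le2T$ and $F_0=0$ otherwise. Define $F=F_0+F_1$, with $F_1$ in the range of $Q_1$, by
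$$
Q_1(MF-G)=0 .
$$
If $|\theta|\le2T$, then $|\omega\cdot\ell|\le3T$ on the range of $Q_0$. There the norms with superscripts $0$ and $\kappa$ differ by a factor of at most $e^{3\kappa\rho T}$. In both cases \eqref{eq:ell} therefore gives
\begin{equation}\label{eq:Fbound}
\|F\|_{\rho,m}+\|D_\theta F\|_{\rho,m}+\|MF-G\|_{\rho,m}\lesssim Z_1:=j^4e^{3\kappa\rho T}Z .
\end{equation}
By the choice of $m$ we have $j^{-m}Z_1=j^{-1}e^{(c_3+3\kappa)\rho T}$. Also $(c_3+3\kappa)T\le\delta j/2$ for large $j$.

We claim that
\begin{equation}\label{eq:Fres}
\|MF-G\|_{\rho'}\lesssim j^{-1}.
\end{equation}
By \eqref{eq:Fbound}, the part $(1-Q)(MF-G)$ is $O(j^{-m}e^{-\delta\rho j/2}Z_1)=O(j^{-1})$. It remains to bound $Q_0(MF-G)$.

If $|\theta|>2T$, then $|\ell|\gtrsim T$ on the range of $Q_0$, and $\|MF-G\|_{\rho,m}\lesssim j^4$ by \eqref{eq:ell}. So this part is $O(j^4T^{-m})=O(j^{-1})$.

If $|\theta|\le2T$, Lemma \ref{model} and the bound $\|M(1-Q)F^\flat\|_{\rho'}^0\lesssim j^2\|(1-Q)F^\flat\|^0_{\rho',2}$ give
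$$
\|MQF^\flat-G\|^0_{\rho'}\lesssim j^{4-m}e^{-\delta\rho j/2}Z .
$$
The difference $QF^\flat-F$ lies in the range of $Q_1$ and satisfies $Q_1M(QF^\flat-F)=Q_1(MQF^\flat-G)$. By \eqref{eq:ell}, the same bound holds for $\|MF-G\|_{\rho'}^0$. Applying $Q_0$ and restoring the superscript $\kappa$ costs the factor $e^{3\kappa\rho T}$. This proves \eqref{eq:Fres}.

Finally, $f=e^{ij\alpha}F$ has spatial frequencies at least $j/2$, so \eqref{eq:R} gives
$$
\|R(v)f\|_{\rho'}\lesssim j^{-m}Z_1\le j^{-1}e^{\rho'j}.
$$
By \eqref{eq:resid}, the residual is $O(j^{-1})\|g\|_{\rho'}$, which is at most $\frac12\|g\|_{\rho'}$. By \eqref{eq:ansatz} and \eqref{eq:Fbound}, $\|w\|_{\rho'}\lesssim Z_1\|g\|_{\rho'}$. Since $\rho T\lesssim\rho_0^{1/3}|\log\eps|^{2/3}$, we have $Z_1\le N^C\exp(|\log\eps|^{2/3})$ for small $\rho_0$. \qed

\section{Small divisors}\label{sec:small}

We turn to Proposition \ref{small}. Let $v$ be solvable with bound $P\le1/\eps$. For an even function $g$ with $\|g\|_\rho<\infty$, put $[g]=\eps\|g\|_{L^2}+\eps^2\|g\|_\rho$ and
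$$
\cC(g)=\big\{w^\sharp+w':\ \|w^\sharp\|_\rho\le P\|g\|_\rho,\ \ \|w'\|_{H^{m_0}}\le[g]\big\},
$$
with $w^\sharp$ and $w'$ even. This set is convex and balanced. It is closed in $H^{m_0}$, being the sum of a compact set and a closed ball.

\subsection{The resolvent away from the real axis}

\begin{lemma}\label{away}
If $\lambda\le|\im\theta|\le1$, then $\cR(\theta)g\in N^C\cC(g)$.
\end{lemma}

\begin{proof}
Conjugation by $e^{i\ell\cdot\varphi}$ shifts $\theta$ by a real number. Hence \eqref{eq:solv} can also be achieved for $e=e^{i\ell\cdot\varphi}\cos(j\alpha)e_i$ with $j\le N$ and any $\ell$. Let $\cG$ send each such $e$ to the corresponding $w$, and let it vanish for $j>N$. These functions form an $\ell^1$ basis of the even functions. So in $\|\cdot\|_\rho$ we have $\|\cG\|\le P$ and
$$
(\cH_v-\theta)\cG=1+\cE-Q_>,\qquad\|\cE\|\le\tfrac12,
$$
where $Q_>$ projects onto $|j|>N$. Let $y=(1+\cE)^{-1}g$ and $w=\cG y$. Then $\|w\|_\rho\le2P\|g\|_\rho$ and
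$$
w-\cR(\theta)g=\cR(\theta)\big((\cH-\cH_v)w-Q_>y\big).
$$
From \eqref{eq:res}, Lemma \ref{dn}(i), \eqref{eq:bern} and $P\le1/\eps$ we get
\begin{align*}
\|w-\cR(\theta)g\|_{H^{m_0}}&\le N^C\big(\eps\|w\|_{L^2}+\eps^3\|g\|_\rho\big),\\
\|\cR(\theta)g\|_{L^2}&\le N^C\big(\|g\|_{L^2}+\eps^3\|g\|_\rho\big).
\end{align*}
As $N^C\eps$ is small, these imply $\|w\|_{L^2}\le N^C(\|g\|_{L^2}+\eps^3\|g\|_\rho)$. Inserting this into the first inequality proves the lemma.
\end{proof}

For $F$ holomorphic near the real axis, define $F(\cD)$ block by block and put $F(\cH)=\Phi F(\cD)\Phi^{-1}$. Suppose that $F$ is holomorphic near the strip $|\im\zeta|\le\lambda$ and satisfies $|F(\zeta)|\le N^C(1+|\zeta-\zeta_0|)^{-2}$ there, for some $\zeta_0$. Cauchy's formula on the boundary of the strip and Lemma \ref{away} give
\begin{equation}\label{eq:calc}
F(\cH)g=-\frac1{2\pi i}\oint F(\zeta)\cR(\zeta)g\,d\zeta\ \in\ N^C\cC(g).
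\end{equation}

\subsection{A Gaussian filter}
Let $|\im\theta|\le\lambda$ and $|\theta|\le N^3$. Define the entire functions
$$
\chi(\zeta)=e^{-(\zeta-\theta)^2/\lambda^2},\qquad\chi_1(\zeta)=\frac{1-\chi(\zeta)}{\zeta-\theta}.
$$
Set $K=N^{2\tau+2}$. Among the numbers $\omega\cdot\ell+\mu_j$ with $|\ell|+|j|\le K$, let $\mu$ be one that is nearest to $\re\theta$.

\begin{lemma}\label{filter}
The functions $\chi_1(\cH)g$ and $(\cH-\mu)^n\chi(\cH)g$, $0\le n\le\tau$, belong to $N^C\cC(g)$. Moreover,
\begin{equation}\label{eq:filter}
\|(\cH-\mu)^\tau\chi(\cH)g\|_{H^{m_0}}\le N^C[g].
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:calc} applies to $(\zeta-\mu)^n\chi(\zeta)$. It also applies to $\chi_1(\zeta)-(\zeta-\theta')^{-1}$ with $\theta'=\re\theta+i$, and Lemma \ref{away} covers $\cR(\theta')g$. This proves the first assertion.

Let $y=(\cH-\mu)^\tau\chi(\cH)g$. Since $y\in N^C\cC(g)$, inequality \eqref{eq:bern} gives
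\begin{equation}\label{eq:ybern}
\|y\|_{H^m}\lesssim N^m\|y\|_{L^2}+N^C[g],\qquad m\le m_0 .
\end{equation}
Consider the entries of $\Phi^{-1}y$ with $|\ell|+|j|\le K$. The one belonging to $\mu$ vanishes, because $B^\tau=0$. By \eqref{eq:mel}, the eigenvalues belonging to the others are at distance $\gtrsim K^{-\tau}=N\lambda$ from $\re\theta$. At these points, $(\zeta-\mu)^\tau\chi(\zeta)$ and its first $\tau$ derivatives are bounded by $N^Ce^{-N}\le N^C\eps^3$. So these entries have norm at most $N^C[g]$ in $\mathfrak h^\tau$. The remaining entries have norm at most $K^{-1}\|\Phi^{-1}y\|_{\mathfrak h^{\tau+1}}$. Therefore
$$
\|y\|_{L^2}\lesssim K^{-1}\|y\|_{H^{2\tau+1}}+N^C[g]\lesssim N^{-1}\|y\|_{L^2}+N^C[g].
$$
We absorb the first term on the right and use \eqref{eq:ybern} with $m=m_0$.
\end{proof}

\subsection{Proof of Proposition \ref{small}}
(i) For $|\im\theta|\ge\lambda$ this is Lemma \ref{away}. For $\lambda^2\le|\im\theta|\le\lambda$ we use the identity
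$$
\frac1{\zeta-\theta}=\chi_1(\zeta)-\sum_{n=0}^{\tau-1}\frac{(\zeta-\mu)^n\chi(\zeta)}{(\theta-\mu)^{n+1}}
+\frac{(\zeta-\mu)^\tau\chi(\zeta)}{(\theta-\mu)^\tau(\zeta-\theta)} ,
$$
in which $|\theta-\mu|\ge\lambda^2$. Substitute $\cH$ for $\zeta$ and apply the result to $g$. By Lemma \ref{filter}, all terms but the last lie in $N^C\cC(g)$. By \eqref{eq:filter} and \eqref{eq:res}, the last is at most $N^C[g]$ in $H^1$.

(ii) We take $\theta=0$, so that $\mu=0$. Let $\Pi$ be the projection that corresponds under $\Phi$ to the block $(\ell,j)=(0,0)$. Let $\cH^\dagger$ be zero on the range of $\Pi$ and the inverse of $\cH$ on its kernel. By \eqref{eq:mel}, the powers $(\cH^\dagger)^n$ with $n\le\tau+1$ lose at most $(\tau+1)\tau^2+2\tau$ derivatives. We may assume that this is at most $m_0/2$.

The hypotheses give $[g]\lesssim\eps^2$. From $w=\Pi w+\cH^\dagger(g+g')$ and $1/\zeta=\chi_1(\zeta)+\chi(\zeta)/\zeta$ we get
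$$
w=\chi_1(\cH)g+w_0+(\cH^\dagger)^{\tau+1}\cH^\tau\chi(\cH)g+\cH^\dagger g',
\qquad w_0=\Pi w-\chi_1(\cH)\Pi g .
$$
By Lemma \ref{filter}, the first term lies in $N^C\cC(g)$, and the last two are at most $N^C\eps^2$ in $H^{m_0/2}$.

The function $w_0$ lies in the finite-dimensional range of $\Pi$, and its norm is at most $N^C\eps$ by \eqref{eq:bern}. By density there is a finite-dimensional space of even trigonometric polynomials, depending only on the wave, which $\Pi$ maps onto its range. On that range $\chi(\cH)$ acts as $\exp(-B^2/\lambda^2)$, whose inverse has norm at most $N^C$ because $B$ is nilpotent. So $w_0=\chi(\cH)\Pi g_0$ for some $g_0$ in this space with $\|g_0\|_\rho\le N^C\eps$. In particular $[g_0]\le N^C\eps^2$. Finally,
$$
w_0=\chi(\cH)g_0-(\cH^\dagger)^\tau\cH^\tau\chi(\cH)g_0 .
$$
By Lemma \ref{filter}, the first term lies in $N^C\cC(g_0)$ and the second is at most $N^C\eps^2$ in $H^{m_0/2}$. We take for $w^\sharp$ the sum of the analytic parts of $\chi_1(\cH)g$ and $\chi(\cH)g_0$. \qed

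\end{document}
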